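\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prp}[lemma]{Proposition}
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{crl}[lemma]{Corollary}
\newtheorem{question}[lemma]{Question}
\newtheorem{dfn}[lemma]{Definition}
\newtheorem*{thm*}{Theorem}
\newtheorem*{crl*}{Corollary}
\newtheorem*{clm*}{Claim}

\newcommand{\w}{\omega}
\newcommand{\ZFC}{\mathsf{ZFC}}
\newcommand{\smm}{\mathfrak s_{mm}}
\newcommand{\A}{\mathcal A}
\newcommand{\F}{\mathcal F}
\newcommand{\I}{\mathcal I}
\newcommand{\J}{\mathcal J}
\newcommand{\U}{\mathcal U}
\newcommand{\V}{\mathcal V}
\newcommand{\W}{\mathcal W}
\newcommand{\Z}{\mathcal Z}
\newcommand{\bA}{\mathbb A}
\newcommand{\bB}{\mathbb B}
\newcommand{\bC}{\mathbb C}
\newcommand{\bD}{\mathbb D}
\newcommand{\bH}{\mathbb H}
\newcommand{\bL}{\mathbb L}
\newcommand{\rest}{{\upharpoonright}}
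\newcommand{\cat}{{}^\frown}

\title{Invariant ultrafilters and the ideal independence number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\smm$ be the least size of an infinite maximal ideal independent family. It is known that $\max\{\mathfrak d,\mathfrak u\}\leq\smm$. We prove in $\ZFC$ that this bound is attained when it equals $\aleph_1$, and that $\aleph_1$ is the only regular cardinal with this property: for all regular $\aleph_2\leq\mu<\lambda$ with $\lambda^{\aleph_0}=\lambda$ there is a ccc extension in which $\mathfrak d=\mathfrak u=\mu$ and $\smm=\lambda$. No large cardinals are used. This answers two questions of Bardyla, Cancino-Manr\'iquez, Fischer and Switzer.

We also describe the cardinalities below $\mathfrak c$ of maximal ideal independent families in terms of discrete sets of ultrafilters.
\end{abstract}

\maketitle

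\section{Introduction}

An infinite family $\A\subseteq[\w]^\w$ is \emph{ideal independent} if none of its members is almost contained in a finite union of other members. The least size of a maximal such family is denoted by $\smm$; this invariant goes back to Monk's work on Boolean algebras \cite{Monk}. Cancino, Guzm\'an and Miller \cite{CGM} showed that $\max\{\mathfrak d,\mathfrak r\}\leq\smm$, and Bardyla, Cancino-Manr\'iquez, Fischer and Switzer \cite[Theorem 3.7]{BCFS} showed that $\mathfrak u\leq\smm$. Thus
\[
\max\{\mathfrak d,\mathfrak u\}\leq\smm .
\]
For the standard cardinal characteristics we follow \cite{Blass}.

This paper is about the sharpness of the above inequality. In \cite{BCFS} equality is obtained in extensions of models of $\mathsf{CH}$ by proper, $\w^\w$-bounding, $p$-point preserving forcing. It is also observed there that the inequality is strict in Shelah's ultrapower model \cite{Shelah}, which uses a measurable cardinal and puts $\mathfrak d=\mathfrak u$ above it. The authors ask whether strict inequality is consistent relative to $\ZFC$ alone, and whether $\mathfrak d=\mathfrak u=\aleph_1$ implies $\smm=\aleph_1$ \cite[Questions 7.4 and 7.5]{BCFS}. We show that both answers are positive.

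Our starting point is that the inequality $\mathfrak u\leq\smm$ can be turned into an equivalence (see Theorem \ref{char}).

\begin{thm*}
Let $\aleph_0\leq\kappa<\mathfrak c$. There is a maximal ideal independent family of size $\kappa$ if and only if there is a discrete set of $\kappa$ ultrafilters whose intersection has a base of size at most $\kappa$.
\end{thm*}

From this we derive the following (see Theorem \ref{aleph1} and Corollary \ref{aleph1crl}).

\begin{thm*}
$\smm=\aleph_1$ if and only if $\mathfrak d=\mathfrak u=\aleph_1$.
\end{thm*}

The family we construct survives every $\w^\w$-bounding forcing which preserves one prescribed ultrafilter. Hence neither $\mathsf{CH}$ nor properness is needed to obtain an indestructible family of the kind given by \cite[Theorems 5.2 and 5.3]{BCFS}. The analogous implication for almost disjoint families, from $\mathfrak d=\aleph_1$ to $\mathfrak a=\aleph_1$, was recently proved by Pelayo-G\'omez \cite{PG}; we do not use it.

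Our main result says that the situation changes already at $\aleph_2$ (see Theorem \ref{main}).

\begin{thm*}
Let $\aleph_2\leq\mu<\lambda$ be regular cardinals with $\lambda^{\aleph_0}=\lambda$. There is a ccc generic extension in which
\[
\mathfrak b=\mathfrak d=\mathfrak u=\mu\quad\text{and}\quad\smm=\mathfrak i=\mathfrak c=\lambda .
\]
\end{thm*}

The case $\mathfrak d=\mathfrak u=\smm$ is realized by adding Cohen reals, so the two theorems combine as follows.

\begin{crl*}
$(\mathsf{GCH})$ Let $\mu\leq\lambda$ be regular and uncountable. Some ccc extension satisfies $\mathfrak d=\mathfrak u=\mu$ and $\smm=\lambda$ if and only if $\mu=\lambda$ or $\mu\geq\aleph_2$.
\end{crl*}

As in \cite{Shelah}, we keep $\mathfrak d$ and $\mathfrak u$ small by iterating Laver forcing with an increasing sequence of ultrafilters. In place of ultrapowers we use symmetry. The whole iteration carries an action of a locally finite group, and the names for the ultrafilters are invariant. To find such names we pass to injective envelopes (compare \cite{Hamana}), and an invariant measure keeps the forcing ccc, as in the theory of minimal flows (compare \cite{BB}). The ultrafilters are built along a filtration so as to preserve a property of Cohen reals, an idea taken from the matrix iterations of Blass and Shelah \cite{BS} and of Brendle and Fischer \cite{BF}.

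Section \ref{sec:discrete} contains the first two theorems. In Section \ref{sec:principles} we isolate two principles which make $\smm$ large, and in Sections \ref{sec:names} and \ref{sec:model} we force them. The last section lists some questions that we leave open.

\section{Preliminaries}

Filters on $\w$ are proper and contain the cofinite sets. A \emph{base} of a filter $\F$ is a subfamily which is coinitial under $\subseteq$, and $\chi(\F)$ is the least size of a base. A set $D$ of ultrafilters is \emph{discrete} if every member of $D$ contains a set which belongs to no other member.

Let $\A$ be ideal independent. We write $\I(\A)$ for the ideal generated by $\A$ and the finite sets, and $\J(\A)$ for the ideal generated by the finite sets and the intersections of two distinct members of $\A$. For $A\in\A$, the \emph{complemented filter} $\F(\A,A)$ of \cite{BCFS} is generated by the cofinite sets and the sets $A\setminus B$ with $B\in\A\setminus\{A\}$. The following facts are immediate from the definitions.
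\begin{itemize}
\item $\A$ is maximal if and only if every set outside $\I(\A)$ lies in a complemented filter.
\item The complement of a member of $\J(\A)$ lies in all complemented filters, and the complement of a member of $\I(\A)$ lies in all but finitely many.
\end{itemize}
In particular, two sets whose intersection is in $\J(\A)$ cannot lie in the same complemented filter. This gives:

\begin{lemma}\label{count}
Let $\A$ be maximal ideal independent. Any family of sets outside $\I(\A)$ whose pairwise intersections are in $\J(\A)$ has size at most $|\A|$.
\end{lemma}

The next lemma is \cite[Proposition 3.8]{BCFS}. We include a short version of the argument.

\begin{lemma}\label{ultra}
If $\A$ is maximal ideal independent and $|\A|<\mathfrak c$, then all but finitely many of its complemented filters are ultrafilters.
\end{lemma}

\begin{proof}
Suppose that $A_n\in\A$, $n<\w$, are distinct and no $\F_n=\F(\A,A_n)$ is an ultrafilter. The sets $B_n=A_n\setminus\bigcup_{i<n}A_i\in\F_n$ are pairwise disjoint. Choose an $\F_n$-positive $D_n\subseteq B_n$ with $D_n\notin\F_n$. For $a$ in an almost disjoint family of size $\mathfrak c$ put $X_a=\bigcup_{n\in a}D_n$. This set is positive for infinitely many $\F_n$, so it is outside $\I(\A)$ and lies in some $\F(\A,A^a)$. As $X_a\cap B_n\subseteq D_n$, the set $A^a$ is none of the $A_n$. For $a\neq b$ the set $X_a\cap X_b$ is covered by finitely many $A_n$, so $A^a\neq A^b$. Thus $|\A|=\mathfrak c$.
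\end{proof}

For an ultrafilter $\V$, Laver forcing $\bL(\V)$ consists of the trees $T\subseteq\w^{<\w}$ with a stem such that $\{i:t\cat i\in T\}\in\V$ for every $t\in T$ extending the stem. The generic branch $\ell$ is dominating, and its range is a pseudo-intersection of $\V$. Write $t\Vdash^*\varphi$ if some condition with stem $t$ forces $\varphi$. Clearly
\begin{equation}\label{star}
t\Vdash^*\varphi\quad\text{if and only if}\quad\{i:t\cat i\Vdash^*\varphi\}\in\V .
\end{equation}
If $t\Vdash^*\varphi$ fails, then by \eqref{star} there is a condition with stem $t$ in which it fails at all nodes extending $t$, and this condition forces $\neg\varphi$. Conditions with the same stem have a common extension with that stem. Hence exactly one of $t\Vdash^*\varphi$ and $t\Vdash^*\neg\varphi$ holds, and $\Vdash^*$ commutes with finite conjunctions.

\section{Discrete Sets of Ultrafilters}\label{sec:discrete}

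The device of attaching members of a base to members of the family, used in the next proof, is adapted from \cite[Theorem 3.5]{BCFS}.

\begin{thm}\label{char}
For an infinite cardinal $\kappa$ consider the following statements.
\begin{enumerate}
\item There is a discrete set $D$ of ultrafilters with $\chi(\bigcap D)\leq|D|=\kappa$.
\item There is a maximal ideal independent family of size $\kappa$.
\end{enumerate}
Then $(1)$ implies $(2)$, and if $\kappa<\mathfrak c$ then $(2)$ implies $(1)$.
\end{thm}

\begin{proof}
Assume (1). Let $D=\{\U_\alpha:\alpha<\kappa\}$, and let $P_\alpha\in\U_\alpha$ belong to no other member of $D$. List a base of $\bigcap D$ as $\langle Z_\alpha:\alpha<\kappa\rangle$, with each set occurring at least twice, and put
\[
A_\alpha=P_\alpha\cup(\w\setminus Z_\alpha).
\]
Then $A_\alpha\in\U_\beta$ exactly when $\alpha=\beta$, so $\A=\{A_\alpha:\alpha<\kappa\}$ is ideal independent. A set which lies in no member of $D$ is disjoint from some $Z_\beta$, so it is contained in $A_\beta$ for at least two $\beta$. Hence every $X\notin\I(\A)$ belongs to some $\U_\alpha$. Then $A_\alpha\setminus X$ lies in no member of $D$, so $A_\alpha\setminus X\subseteq A_\beta$ for some $\beta\neq\alpha$, and $X\in\F(\A,A_\alpha)$. Thus $\A$ is maximal.

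Now let $\A$ be maximal of size $\kappa<\mathfrak c$. By Lemma \ref{ultra}, the set $\mathcal E$ of those $A\in\A$ for which $\F(\A,A)$ is not an ultrafilter is finite. Let $E=\bigcup\mathcal E$ and $D=\{\F(\A,A):A\in\A\setminus\mathcal E\}$. The set $D$ is discrete, and the ideal dual to $\bigcap D$ includes $\J(\A)\cup\{E\}$. Suppose $X$ is in this ideal. Then $X\setminus E$ lies in no complemented filter, so it is almost covered by finitely many $A\in\A\setminus\mathcal E$. For each such $A$ we have $\w\setminus X\in\F(\A,A)$, whence $X\cap A\in\J(\A)$. So the ideal is generated by $\J(\A)\cup\{E\}$, and $\chi(\bigcap D)\leq\kappa$.
\end{proof}

We now construct a discrete set which converges to a given ultrafilter. The same kind of convergence underlies the $\U$-encompassing families of \cite{BCFS}.

\begin{thm}\label{aleph1}
Assume $\mathfrak d=\aleph_1$, and let $\U$ be an ultrafilter with $\chi(\U)=\aleph_1$. Then there is a maximal ideal independent family of size $\aleph_1$. It remains maximal in every $\w^\w$-bounding generic extension in which $\U$ generates an ultrafilter.
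\end{thm}

\begin{proof}
Let $\{U_\alpha:\alpha<\w_1\}$ be a base of $\U$. Recursively choose infinite sets $P_\alpha\notin\U$ such that $P_\alpha\subseteq^*U_\beta$ for $\beta\leq\alpha$ and $P_\alpha\subseteq^*\w\setminus P_\beta$ for $\beta<\alpha$. To do so, split a pseudo-intersection of these countably many members of $\U$ into two infinite parts, and keep a part which is not in $\U$. Let $e_\alpha:\w\to P_\alpha$ be a bijection and let $\U_\alpha=\{Y:e_\alpha^{-1}[Y]\in\U\}$. The sets $P_\alpha$ witness that $D=\{\U_\alpha:\alpha<\w_1\}$ is discrete.

For $\eta<\w_1$ fix a decreasing sequence $\langle U_{\eta,k}:k<\w\rangle$ in $\U$ such that every $U_\zeta$ with $\zeta<\eta$ includes one of its terms. For $\beta<\w_1$ fix a family $\mathcal D_\beta$ of at most $\aleph_1$ functions from $\beta$ to $\w$ which is cofinal under pointwise domination. For $\beta,\eta<\w_1$ and $f\in\mathcal D_\beta$ let
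\[
Z_{\beta,\eta,f}=U_\beta\cup\bigcup_{\alpha<\beta}e_\alpha[U_{\eta,f(\alpha)}].
\]
These $\aleph_1$ sets belong to $\bigcap D$, since $U_\beta\in\U_\alpha$ for $\alpha\geq\beta$. We claim that they form a base. Let $Y\in\bigcap D$. It meets every $U_\beta$, because both sets lie in $\U_\beta$. Hence $Y\in\U$, and we may fix $\beta$ with $U_\beta\subseteq Y$. For $\alpha<\beta$ choose $\zeta_\alpha$ with $e_\alpha[U_{\zeta_\alpha}]\subseteq Y$, and let $\eta<\w_1$ be above all $\zeta_\alpha$. There is $f\in\mathcal D_\beta$ with $U_{\eta,f(\alpha)}\subseteq U_{\zeta_\alpha}$ for all $\alpha<\beta$. Then $Z_{\beta,\eta,f}\subseteq Y$. Now apply Theorem \ref{char} to this base.

In an extension as in the statement, each $\U_\alpha$ generates an ultrafilter and each $\mathcal D_\beta$ is still cofinal. Moreover $\w_1$ is preserved, as no dominating family is countable. So the argument above, and the first half of the proof of Theorem \ref{char}, apply there to the same sets.
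\end{proof}

Together with $\max\{\mathfrak d,\mathfrak u\}\leq\smm$ this yields:

\begin{crl}\label{aleph1crl}
$\smm=\aleph_1$ if and only if $\mathfrak d=\mathfrak u=\aleph_1$.
\end{crl}

\section{Splitting, Hitting and Ideal Independence}\label{sec:principles}

Let $\W\subseteq\mathcal P(\w)$. Call $Z\subseteq\w$ \emph{$\W$-narrow} if the set of traces $\{Z\cap W:W\in\W\}$ is countable, and \emph{$\W$-wide} otherwise. The narrow sets form an ideal containing the finite sets. This ideal does not change if $\W$ is replaced by the Boolean algebra it generates.

\begin{dfn}
For an uncountable cardinal $\lambda$ we consider two principles.
\begin{itemize}
\item[$\mathsf S(\lambda)$:] If $|\W|\leq\aleph_1$ and $\Z$ is a family of fewer than $\lambda$ sets which are $\W$-wide, then there is $X$ such that $Z\cap X$ and $Z\setminus X$ are $\W$-wide for all $Z\in\Z$.
\item[$\mathsf H(\lambda)$:] Let $\mathcal B$ be an almost disjoint family of size $\aleph_1$. Let $\Z$ be a family of fewer than $\lambda$ sets, each having infinite intersection with uncountably many members of $\mathcal B$. Then there is an almost disjoint family of size $\lambda$ all of whose members meet every $Z\in\Z$.
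\end{itemize}
\end{dfn}

\begin{thm}\label{principles}
If $\mathfrak b>\aleph_1$ and both $\mathsf S(\lambda)$ and $\mathsf H(\lambda)$ hold, then $\smm\geq\lambda$.
\end{thm}

\begin{proof}
Note that $\mathsf H(\lambda)$ implies $\lambda\leq\mathfrak c$. Suppose $\A$ is maximal ideal independent and $|\A|<\lambda$. Then $|\A|\geq\mathfrak d\geq\aleph_2$. By Lemma \ref{ultra} there are distinct $A_\gamma\in\A$, $\gamma<\w_2$, such that each $\U_\gamma=\F(\A,A_\gamma)$ is an ultrafilter. Let $\Z$ be a base of size $|\A|$ for the filter dual to $\I(\A)$. A set is outside $\I(\A)$ exactly when it meets every member of $\Z$. We shall contradict Lemma \ref{count}.

\begin{clm*}
There are $T\subseteq\w_2$ of size $\aleph_1$, sets $Y_\gamma\in\U_\gamma$ for $\gamma\in T$, and a partition $\{C_n:n<\w\}\subseteq\J(\A)$ of $\w$, such that for distinct $\beta,\gamma\in T$ the set $Y_\beta\cap Y_\gamma$ meets only finitely many $C_n$.
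\end{clm*}

\begin{proof}
Let $\gamma<\w_2$. Since $\chi(\U_\gamma)<\lambda$ and no set splits every member of a base of $\U_\gamma$, the principle $\mathsf S(\lambda)$ gives a set $Y_\gamma\in\U_\gamma$ which is $\{A_\beta:\beta<\gamma\}$-narrow. We may assume $Y_\gamma\subseteq A_\gamma$. Form a countable set $S_\gamma\subseteq\gamma$ by choosing, for each trace $A_\beta\cap Y_\gamma$ with $\beta<\gamma$, two indices which realize it, or one if there is only one. Then for every $\beta\in\gamma\setminus S_\gamma$ there are distinct $\beta',\beta''\in S_\gamma$ with
\[
Y_\beta\cap Y_\gamma\subseteq A_\beta\cap Y_\gamma\subseteq A_{\beta'}\cap A_{\beta''}.
\]
By Fodor's lemma on the ordinals of cofinality $\w_1$, there is $\eta<\w_2$ with $S_\gamma\subseteq\eta$ for $\aleph_2$ many $\gamma$. As $\eta$ is the union of an $\w_1$-chain of countable sets, a single countable $S$ includes $S_\gamma$ for $\aleph_2$ many $\gamma$. Let $T$ consist of $\aleph_1$ such $\gamma$ outside $S$. To obtain the $C_n$, enumerate the singletons and the sets $A_{\beta'}\cap A_{\beta''}$ for distinct $\beta',\beta''\in S$, and remove from each term its predecessors.
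\end{proof}

Let $\W=\{Y_\gamma:\gamma\in T\}$.

\begin{clm*}
There is $Z^*\in\Z$ such that $Z^*\cap C_n$ is $\W$-narrow for every $n$.
\end{clm*}

\begin{proof}
Suppose not. Using $\mathsf S(\lambda)$ repeatedly, find sets $X_s$ for $s\in2^{<\w}$ such that $X_\emptyset=\w$, the sets $X_{s\cat0}$ and $X_{s\cat1}$ partition $X_s$, and $X_s\cap Z\cap C_n$ is wide whenever $Z\in\Z$ and $Z\cap C_n$ is wide. For $r\in2^\w$ the set $\bigcup_n(C_n\cap X_{r\rest n})$ meets every member of $\Z$. The intersection of any two of these sets is covered by finitely many $C_n$. Lemma \ref{count} gives $\mathfrak c\leq|\A|$, a contradiction.
\end{proof}

For each $n$ enumerate the traces of $\W$ on $Z^*\cap C_n$ by natural numbers, and let $f_\gamma(n)$ be the index of the trace of $Y_\gamma$. Since $\mathfrak b>\aleph_1$, some $f$ eventually dominates all $f_\gamma$, $\gamma\in T$. Let $\mathcal E_n$ be the finite partition of $Z^*\cap C_n$ into nonempty pieces generated by the traces with index at most $f(n)$. Thus for each $\gamma\in T$ and all but finitely many $n$, the set $Y_\gamma\cap Z^*\cap C_n$ is a union of members of $\mathcal E_n$. As $Z^*\notin\J(\A)$, we can enumerate $\bigcup_n\mathcal E_n$ injectively as $\langle E_k:k<\w\rangle$. For $\gamma\in T$ and $Z\in\Z$ put
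\[
B_\gamma=\{k:E_k\subseteq Y_\gamma\},\qquad\hat Z=\{k:E_k\cap Z\neq\emptyset\}.
\]
By the first claim, the $B_\gamma$ have pairwise finite intersections. Given $Z\in\Z$, for all but finitely many $\gamma\in T$ the set $Z\cap Z^*\cap Y_\gamma$ is in $\U_\gamma$. It then meets infinitely many $C_n$, and so $\hat Z\cap B_\gamma$ is infinite.

Apply $\mathsf H(\lambda)$ to the infinite $B_\gamma$ and the sets $\hat Z$, obtaining an almost disjoint family $\mathcal X$ of size $\lambda$. The sets $\bigcup_{k\in X}E_k$, for $X\in\mathcal X$, meet every member of $\Z$, and their pairwise intersections are in $\J(\A)$. This contradicts Lemma \ref{count}.
\end{proof}

\begin{prp}\label{indep}
$\mathsf S(\lambda)$ implies $\mathfrak i\geq\lambda$.
\end{prp}

\begin{proof}
Take an uncountable independent family of size less than $\lambda$, and a subfamily $\W$ of size $\aleph_1$. Every finite intersection of distinct members of the family or their complements is $\W$-wide. A single set splits all these intersections, so the family is not maximal.
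\end{proof}

\section{Invariant Names for Ultrafilters}\label{sec:names}

In this section $\Gamma$ is a locally finite group, that is, every finite subset of $\Gamma$ generates a finite subgroup. A \emph{$\Gamma$-algebra} is a Boolean algebra on which $\Gamma$ acts by automorphisms. Inclusions of $\Gamma$-algebras are required to respect the actions. By a \emph{measure} on a $\Gamma$-algebra we mean a strictly positive, finitely additive, $\Gamma$-invariant probability measure. An algebra with a measure is ccc. A name $\dot y$ is \emph{invariant} if $\pi\dot y=\dot y$ is forced for every $\pi\in\Gamma$.

\begin{dfn}
An extension $\bA\subseteq\bB$ of $\Gamma$-algebras is \emph{essential} if for every nonzero $b\in\bB$ there are a nonzero $a\in\bA$ and a finite $F\subseteq\Gamma$ with $a\leq\bigvee_{\pi\in F}\pi b$.
\end{dfn}

This relation is transitive and is preserved by unions of chains. The completion of a $\Gamma$-algebra is an essential extension of it.

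\begin{lemma}\label{essential}
Let $\bA\subseteq\bB$ be essential. Then every maximal antichain of $\bA$ is maximal in $\bB$, and every measure on $\bA$ extends to a measure on $\bB$.
\end{lemma}

\begin{proof}
Suppose that a nonzero $b\in\bB$ is disjoint from all members of a maximal antichain $Q$ of $\bA$. Take $a$ and $F$ for $b$. Shrinking $a$ finitely many times, we may assume that for every $\pi\in F$ it lies below a member of $\pi[Q]$. Then $a\wedge\pi b=0$ for all $\pi\in F$, which is absurd.

Let $m$ be a measure on $\bA$. By the Hahn--Banach theorem it has a finitely additive nonnegative extension to $\bB$. Averaging over a finite subgroup gives an extension invariant under that subgroup. By local finiteness and the compactness of $[0,1]^{\bB}$, there is a $\Gamma$-invariant extension $m'$. If $a\leq\bigvee_{\pi\in F}\pi b$ then $m'(b)\geq m(a)/|F|$, so $m'$ is strictly positive.
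\end{proof}

\begin{lemma}\label{hull}
Every $\Gamma$-algebra $\bA$ has a complete essential extension $\bH$ with the following property: for every invariant $\bH$-name $\dot\F$ for a filter on $\w$ there is an invariant $\bH$-name $\dot\V$ for an ultrafilter extending $\dot\F$.
\end{lemma}

\begin{proof}
Let $\bB$ be an essential extension of $\bA$, and let $\overline{\bA}$ be the completion of $\bA$. By Sikorski's extension theorem there is a homomorphism $\varphi:\bB\to\overline{\bA}$ which is the identity on $\bA$. The homomorphism $b\mapsto\langle\varphi(\pi b):\pi\in\Gamma\rangle$ has trivial kernel, so $|\bB|\leq|\overline{\bA}|^{|\Gamma|}$. Therefore any strictly increasing transfinite chain of essential extensions must stop. We get an essential extension $\bH$ of $\bA$ which has no proper essential extension. In particular $\bH$ is complete.

Identify $u\in\bH^\w$ with the name for a subset of $\w$ given by $\|n\in u\|=u(n)$. The power $\bH^\w$ is a $\Gamma$-algebra containing $\bH$ as the constant sequences. The set $\{u:\ \Vdash\w\setminus u\in\dot\F\}$ is an invariant ideal with no nonzero constant. Extend it to an ideal $N$ which is maximal with these two properties. By maximality, $\bH^\w/N$ is an essential extension of $\bH$, so it equals $\bH$. The quotient map is thus an equivariant homomorphism $h:\bH^\w\to\bH$ which is the identity on constants.

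Let $\dot\V=\{(u,h(u)):u\in\bH^\w\}$. If $b\leq\|u=v\|$ then $b\wedge u=b\wedge v$, so $b\wedge h(u)=b\wedge h(v)$. Hence $\|u\in\dot\V\|=h(u)$. If $b=\|u\in\dot\F\|$ then $b\wedge\neg u\in N$, so $b\leq h(u)$. It follows that $\dot\V$ is an invariant name for an ultrafilter extending $\dot\F$.
\end{proof}

\section{Large $\smm$ with Small $\mathfrak d$ and $\mathfrak u$}\label{sec:model}

\begin{thm}\label{main}
Let $\aleph_2\leq\mu<\lambda$ be regular cardinals with $\lambda^{\aleph_0}=\lambda$. There is a ccc forcing which forces $\mathsf S(\lambda)$, $\mathsf H(\lambda)$, $\mathfrak b=\mathfrak d=\mathfrak u=\mu$ and $\smm=\mathfrak i=\mathfrak c=\lambda$.
\end{thm}

The proof occupies this section. The principle $\mathsf S(\lambda)$ will come from the symmetry of the forcing. The principle $\mathsf H(\lambda)$ will come from a property of Cohen reals which we must preserve, and which we describe first.

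\subsection*{Large sets of tuples}

Let $K=\prod_{n<\w}2^n$, where $2^n$ is the set of binary sequences of length $n$. It is a group under coordinatewise addition modulo $2$. A \emph{frame} on a finite set $J$ assigns to each $j\in J$ an element $g_j\in K$ and a sequence $\langle B^j_\alpha:\alpha<\w_1\rangle$ of pairwise almost disjoint infinite subsets of $\w$. Frames can be restricted to subsets of $J$, and concatenated on disjoint unions. Given a frame, $\bar\alpha\in\w_1^J$ and $m<\w$, let
\[
[\bar\alpha,m]=\{\bar n\in\w^J:\bar n\text{ is injective and }n_j\in B^j_{\alpha_j}\setminus m\text{ for all }j\in J\}.
\]
We write $\bar\alpha\geq\delta$ if all entries of $\bar\alpha$ are at least $\delta$.

\begin{dfn}
Fix a frame on $J$, sets $H,H_i\subseteq\w^J$ for $i<\w$, and an ultrafilter $\V$.
\begin{enumerate}
\item A point $x\in K$ \emph{hits} $H$ if there is $\bar n\in H$ with $x(n_j)=g_j(n_j)$ for all $j\in J$.
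\item A tuple $\bar\alpha$ is a \emph{witness} for $H$ if $H\cap[\bar\alpha,m]\neq\emptyset$ for all $m$. The set $H$ is \emph{large} if for every $\delta<\w_1$ it has a witness $\bar\alpha\geq\delta$.
\item A tuple $\bar\alpha$ is a \emph{$\V$-witness} for $\langle H_i:i<\w\rangle$ if $\{i:H_i\cap[\bar\alpha,m]\neq\emptyset\}\in\V$ for all $m$. The sequence is \emph{$\V$-large} if for every $\delta<\w_1$ it has a $\V$-witness $\bar\alpha\geq\delta$.
\end{enumerate}
\end{dfn}

Largeness is absolute between models with the same $\w_1$. For $J=\emptyset$ the only large set is $\{\emptyset\}$, and every $x$ hits it.

\begin{lemma}\label{product}
If $\langle H_i\rangle$ and $\langle H'_i\rangle$ are $\V$-large for frames on $J$ and $J'$, then $\langle H_i\times H'_i\rangle$ is $\V$-large for the concatenated frame. In particular, taking constant sequences, the product of two large sets is large.
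\end{lemma}

\begin{proof}
Fix $\delta$ and a $\V$-witness $\bar\alpha\geq\delta$ for $\langle H_i\rangle$. Let $q=|J|\cdot|J'|$. Choose $\V$-witnesses $\bar\beta^0,\dots,\bar\beta^q\geq\delta$ for $\langle H'_i\rangle$, no two of which have an entry in common. Let $m$ be so large that for each $j\in J'$ the sets $B^j_{\beta^l_j}\setminus m$, $l\leq q$, are pairwise disjoint. For $\V$-many $i$ there are $\bar n\in H_i\cap[\bar\alpha,m]$ and $\bar n^l\in H'_i\cap[\bar\beta^l,m]$ for all $l\leq q$. A given entry of $\bar n$ equals $n^l_j$ for at most one $l$, for each $j\in J'$. So $\bar n\cat\bar n^l$ is injective for some $l$. One value of $l$ works for $\V$-many $i$, and one value does so for infinitely many $m$. Then $\bar\alpha\cat\bar\beta^l$ is a $\V$-witness for the product.
\end{proof}

\subsection*{The iteration}

Partition $\lambda$ into unbounded sets $\Lambda_\gamma$, $\gamma<\mu$. By recursion on $\gamma\leq\mu$ we construct a locally finite group $\Gamma_\gamma$, a decreasing sequence $\langle\Gamma_\gamma^\xi:\xi<\lambda\rangle$ of normal subgroups, and a complete $\Gamma_\gamma$-algebra $\bB_\gamma$. At step $\beta$ we add reals $x_\xi\in K$ for $\xi\in\Lambda_\beta$, and a real $\ell_\beta\in\w^\w$.

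If $\bD$ is a complete $\Gamma_\gamma$-algebra, let $\bD^\xi$ be the set of elements fixed by $\Gamma_\gamma^\xi$. It is a complete subalgebra, it increases with $\xi$, and by normality it is mapped onto itself by every element of $\Gamma_\gamma$. We write $V[\bD]$ for the extension of $V$ by the part of the generic filter lying in $\bD$. Note that a subset of a ground model set which has a $\Gamma^\xi_\gamma$-invariant $\bD$-name belongs to $V[\bD^\xi]$.

\begin{dfn}
Let $\xi\in\Lambda_\beta$ with $\beta<\gamma$, and let $\bD$ be a complete ccc $\Gamma_\gamma$-algebra which extends $\bB_\beta$ and adds $x_\xi$. We call $\xi$ \emph{good in $\bD$} if it is forced that $x_\xi$ hits every $H\in V[\bD^\xi]$ which is large for a frame in $V[\bB_\beta^\xi]$.
\end{dfn}

If $\xi$ is not good in $\bD$, then there is a \emph{counterexample} $(p,\dot{\mathfrak f},\dot H)$. Here $\dot{\mathfrak f}$ is a $\bB^\xi_\beta$-name for a frame on a fixed set $J$, $\dot H$ is a $\bD^\xi$-name forced by $1$ to be large for $\dot{\mathfrak f}$, and $p>0$ forces that $\dot x_\xi$ does not hit $\dot H$. (Where a given name fails to be large, replace it by $\w^J$.)

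We maintain the following requirements for all $\beta<\gamma$.
\begin{enumerate}
\item[(a)] $|\bB_\gamma|=\lambda$, and $\bB_\gamma$ has a measure $m_\gamma$ extending $m_\beta$.
\item[(b)] $\bB_\beta$ is a complete subalgebra of $\bB_\gamma$, $\Gamma_\beta\leq\Gamma_\gamma$ and $\Gamma_\beta^\xi\leq\Gamma_\gamma^\xi$. There are commuting retractions $\Gamma_\gamma\to\Gamma_\beta$ which map $\Gamma_\gamma^\xi$ onto $\Gamma_\beta^\xi$, and $\Gamma_\gamma$ acts on $\bB_\beta$ through the retraction.
\item[(c)] $\bB_\gamma=\bigcup_{\xi<\lambda}\bB_\gamma^\xi$.
\item[(d)] For $\xi\in\Lambda_\beta$, the name $\dot x_\xi$ is fixed by $\Gamma_\gamma^{\xi+1}$. For each $\pi\in\Gamma_\gamma$ there is a $\bB_\beta^\xi$-name $\dot t_\pi$ for an element of $K$ with $\pi\dot x_\xi=\dot x_\xi+\dot t_\pi$.
\item[(e)] Every $\xi\in\Lambda_\beta$ is good in $\bB_\gamma$.
\item[(f)] The name $\dot\ell_\beta$ is fixed by $\Gamma_\gamma$, and $\ell_\beta$ is dominating over $V[\bB_\beta]$. Its range is infinite, is split by no set in $V[\bB_\beta]$, and is almost contained in the range of $\ell_{\beta'}$ for all $\beta'<\beta$.
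\end{enumerate}
By (b), the meaning of $\bB^\xi_\beta$ does not depend on which of the groups $\Gamma_\gamma$, $\gamma\geq\beta$, we use.

\begin{lemma}\label{good}
Let $\bD$ be a complete subalgebra of $\bD'$, where both are complete ccc $\Gamma_\gamma$-algebras. Suppose that $\xi\in\Lambda_\beta$ satisfies {\rm(d)} and is good in $\bD$.
\begin{enumerate}
\item There is no counterexample $(p,\dot{\mathfrak f},\dot H)$ in $\bD'$ with $p\in\bD$.
\item If $\bD\subseteq\bD'$ is essential, then $\xi$ is good in $\bD'$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Suppose there is one. Define a $\bD$-name $\dot H^+$ by letting $\|\bar n\in\dot H^+\|$ be the least element of $\bD$ above $\|\bar n\in\dot H\|$. These values are fixed by $\Gamma^\xi_\gamma$, so $\dot H^+$ is a $\bD^\xi$-name. It is forced to include $\dot H$, hence to be large. So there are $\bar n$ and a nonzero $a\leq p$ in $\bD$ which forces that $\bar n\in\dot H^+$ and that $\dot x_\xi$ hits $\{\bar n\}$. Then $a\wedge\|\bar n\in\dot H\|$ is nonzero and forces that $\dot x_\xi$ hits $\dot H$, a contradiction.

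(2) Let $(p,\dot{\mathfrak f},\dot H)$ be a counterexample in $\bD'$. Take a nonzero $a\in\bD$ and a finite $F$ with $a\leq\bigvee_{\pi\in F}\pi p$. Let $\dot{\mathfrak f}_\pi$ be obtained from $\pi\dot{\mathfrak f}$ by adding $\dot t_\pi$ to each of its elements of $K$. By (d) and normality, $(\pi p,\dot{\mathfrak f}_\pi,\pi\dot H)$ is again a counterexample. By Lemma \ref{product}, $\prod_{\pi\in F}\pi\dot H$ is forced to be large for the concatenation of the frames $\dot{\mathfrak f}_\pi$. But $a$ forces that $\dot x_\xi$ does not hit this product, contrary to (1).
\end{proof}

Let $\Gamma_0$ be trivial and let $\bB_0$ be the completion of the free Boolean algebra on $\lambda$ generators, with any measure.

At a limit $\gamma$ take the unions of the groups, and let $\bB_\gamma$ be the completion of $\bigcup_{\beta<\gamma}\bB_\beta$. The union of the measures extends to $\bB_\gamma$ by Lemma \ref{essential}. Every element of $\bB_\gamma$ is then a countable join of elements of the union, which gives (a) and (c). The union is dense, so (e) follows from Lemma \ref{good}(1). The other requirements are inherited.

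The passage from $\gamma$ to $\gamma+1$ has three steps.

\subsection*{Step 1: Cohen reals and translations}

Let $\bD$ be the completion of the product of $\bB_\gamma$ with the forcing which adds Cohen reals $x_\xi\in K$, $\xi\in\Lambda_\gamma$, by finite conditions. Let $\Gamma_\gamma$ act on $\bD$ through the first factor, fixing the names $\dot x_\xi$.

For $\xi\in\Lambda_\gamma$ let $\Delta_\xi$ be the group of $\bB_\gamma^\xi$-names for elements of $K$, modulo forced equality. Equivalently, $\Delta_\xi$ is the group of functions from $\{(n,i):i<n<\w\}$ to $\bB_\gamma^\xi$ under symmetric difference. An element $\dot t\in\Delta_\xi$ acts on $\bD$ by fixing $\bB_\gamma$ and all $\dot x_\eta$ with $\eta\neq\xi$, and sending $\dot x_\xi$ to $\dot x_\xi+\dot t$. On the free generators of the second factor this is symmetric difference with elements of $\bB_\gamma$, so it defines an automorphism. Conjugating it by $\pi\in\Gamma_\gamma$ gives the automorphism determined by $\pi\dot t\in\Delta_\xi$. Hence $\bD$ is a $\Gamma_{\gamma+1}$-algebra, where
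\[
\Gamma_{\gamma+1}=\Bigl(\bigoplus_{\eta\in\Lambda_\gamma}\Delta_\eta\Bigr)\rtimes\Gamma_\gamma,\qquad
\Gamma^\xi_{\gamma+1}=\Bigl(\bigoplus_{\eta\in\Lambda_\gamma\setminus\xi}\Delta_\eta\Bigr)\rtimes\Gamma^\xi_\gamma .
\]
The group $\Gamma_{\gamma+1}$ is locally finite, being an extension of one locally finite group by another. The subgroup $\Gamma_{\gamma+1}^\xi$ is normal, since it is normalized by $\Gamma_\gamma$ and commutes with $\Delta_\eta$ for $\eta<\xi$. Requirement (d) is clear.

Finitely many translates of a finite Cohen condition by ground model elements of $K$ have join $1$. So $\bB_\gamma\subseteq\bD$ is an essential extension of $\Gamma_{\gamma+1}$-algebras. In particular $\bD$ has a measure. It has size $\lambda$, and $\bD=\bigcup_\xi\bD^\xi$.

\begin{lemma}\label{cohen}
Every $\xi\in\Lambda_\gamma$ is good in $\bD$.
\end{lemma}

\begin{proof}
Let $(p,\dot{\mathfrak f},\dot H)$ be a counterexample. We may assume that $p$ is the meet of an element of $\bB_\gamma$ and a finite Cohen condition, which mentions $\dot x_\xi(n)$ only for $n<m$. Find $q\leq p$ and an injective $\bar n$ with entries at least $m$, such that $q$ forces $\bar n\in\dot H$ and decides all $\dot x_\xi(n_j)$ and $\dot g_j(n_j)$. Let $t\in K$ take at each $n_j$ the sum of the two decided values, and vanish elsewhere. As an element of $\Delta_\xi\leq\Gamma^\xi_{\gamma+1}$, it fixes $p$, $\dot{\mathfrak f}$ and $\dot H$. So $tq\leq p$, and $tq$ forces that $\bar n\in\dot H$ and $\dot x_\xi(n_j)=\dot g_j(n_j)$ for all $j$. This is a contradiction.
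\end{proof}

\subsection*{Step 2: The ultrafilter}

From now on invariance refers to $\Gamma_{\gamma+1}$, unless another group is named.

\begin{lemma}\label{theultrafilter}
There are a complete essential extension $\bC$ of $\bD$, with $|\bC|=\lambda$ and $\bC=\bigcup_\xi\bC^\xi$, and an invariant $\bC$-name $\dot\V$ for an ultrafilter, such that the following are forced.
\begin{enumerate}
\item $\V$ contains the range of $\ell_\beta$ for all $\beta<\gamma$.
\item Let $\beta\leq\gamma$ and $\xi\in\Lambda_\beta$. If $\langle H_i\rangle\in V[\bC^\xi]$ is $\V$-large for a frame in $V[\bB_\beta^\xi]$, then $\{i:x_\xi\text{ hits }H_i\}\in\V$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\bH$ be given by Lemma \ref{hull} for $\bD$. It is essential over $\bB_\gamma$, so it has a measure. By (e) and Lemmas \ref{good}(2) and \ref{cohen}, every $\xi\in\bigcup_{\beta\leq\gamma}\Lambda_\beta$ is good in $\bH$.

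We define invariant $\bH$-names for an increasing sequence of filters $\F_\xi$, $\xi\leq\lambda$, where for $\xi<\lambda$ the filter $\F_\xi$ is generated by sets in $V[\bH^\xi]$. The filter $\F_0$ is generated by the cofinite sets and the ranges of the $\ell_\beta$, $\beta<\gamma$; see (f). At limits take unions. Given $\F_\xi$, extend it to an ultrafilter $\V_\xi$ with an invariant name. Let $\xi\in\Lambda_\beta$. If $\beta>\gamma$, let $\F_{\xi+1}$ be generated by $\V_\xi\cap V[\bH^\xi]$. If $\beta\leq\gamma$, add as further generators all sets
\[
\{i:x_\xi\text{ hits }H_i\},
\]
where $\langle H_i\rangle\in V[\bH^\xi]$ is $\V_\xi$-large for a frame in $V[\bB_\beta^\xi]$.

These generators lie in $V[\bH^{\xi+1}]$ by (d). The name for $\F_{\xi+1}$ is invariant. Indeed, each $\pi$ preserves $\dot\V_\xi$, $\bH^\xi$ and $\bB_\beta^\xi$, and it changes $x_\xi$ by a translation from $V[\bB_\beta^\xi]$, which can be absorbed into the frames.

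To see that $\F_{\xi+1}$ is proper, take $U\in\V_\xi\cap V[\bH^\xi]$ and finitely many sequences as above. By Lemma \ref{product} their termwise product $\langle H_i\rangle$ is $\V_\xi$-large. So $\bigcup_{i\in U}H_i$ is a large set in $V[\bH^\xi]$. Since $\xi$ is good in $\bH$, the real $x_\xi$ hits $H_i$ for some $i\in U$. This $i$ belongs to all the generators in question.

Finally extend $\F_\lambda$ to an ultrafilter $\V$ with an invariant name. It agrees with $\V_\xi$ on $V[\bH^\xi]$, so (1) and (2) hold with $\bH$ in place of $\bC$.

Let $h(u)=\|u\in\dot\V\|$ for $u\in\bH^\w$. Let $\bC$ be the least subalgebra of $\bH$ which includes $\bD$ and is closed under countable joins and under $h$. By the ccc it is a complete subalgebra, and $|\bC|=\lambda^{\aleph_0}=\lambda$. Both closure operations are equivariant and have countable arity. Hence $\bC$ is a $\Gamma_{\gamma+1}$-algebra and $\bC=\bigcup_\xi\bC^\xi$. The restriction of $h$ to $\bC^\w$ gives an invariant $\bC$-name for $\V\cap V[\bC]$, and this name is as required.
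\end{proof}

\subsection*{Step 3: The Laver real}

Let $\bB_{\gamma+1}$ be the completion of $\bC*\bL(\dot\V)$, and let $\ell_\gamma$ be the generic branch. As $\dot\V$ is invariant, the action extends by $\pi(c,\dot T)=(\pi c,\pi\dot T)$, and it fixes $\dot\ell_\gamma$. Requirements (b), (d) and (f) follow.

Let $m$ be a measure on $\bC$ extending $m_\gamma$. For $b\in\bB_{\gamma+1}$ and $t\in\w^{<\w}$, let $b_t\in\bC$ be the Boolean value of the statement $t\Vdash^*b\in\dot G$, where $\dot G$ names the generic filter on $\bB_{\gamma+1}$. The map $b\mapsto b_t$ is an equivariant homomorphism which is the identity on $\bC$. Each nonzero $b$ has $b_t>0$ for some $t$. So, for any positive weights $w_t$ with sum $1$,
\[
m_{\gamma+1}(b)=\sum_tw_t\,m(b_t)
\]
is a measure extending $m$. A condition $(c,\dot T)$ is determined by countably many elements of $\bC$, and each element of $\bB_{\gamma+1}$ is a countable join of conditions. This gives (a) and (c). It remains to prove (e).

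\begin{lemma}\label{laver}
If $\beta\leq\gamma$ and $\xi\in\Lambda_\beta$, then $\xi$ is good in $\bB_{\gamma+1}$.
\end{lemma}

\begin{proof}
We argue by induction on the size of the set $J$ indexing the frame; the case $J=\emptyset$ is trivial. Fix a $\bB_\beta^\xi$-name for a frame on $J$, and a $\bB_{\gamma+1}^\xi$-name $\dot H$ forced to be large for it. Work in $V[\bC]$, and write $x=x_\xi$ and $\ell=\ell_\gamma$. Let $T\in\bL(\V)$ have stem $s$. We must extend $T$ to force that $x$ hits $\dot H$.

For $t\in\w^{<\w}$ put $H_t=\{\bar n:t\Vdash^*\bar n\in\dot H\}$. For $L\subsetneq J$ and $\bar u\in\w^L$ put
\[
R^{t,\bar u}_i=\{\bar v\in\w^{J\setminus L}:\bar u\cup\bar v\in H_{t\cat i}\}.
\]
Call $(t,\bar u)$ \emph{fertile} if $\langle R_i^{t,\bar u}:i<\w\rangle$ is $\V$-large for the restricted frame. The sequence $\langle H_t\rangle$ and the set of fertile pairs have $\Gamma^\xi_{\gamma+1}$-invariant names, so they belong to $V[\bC^\xi]$. There are only countably many pairs. So we can fix $\delta<\w_1$ such that $(t,\bar u)$ is fertile as soon as $\langle R_i^{t,\bar u}\rangle$ has one $\V$-witness $\geq\delta$.

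It suffices to find a fertile pair $(t,\bar u)$ such that $s\subseteq t\in T$ and $x$ hits $\{\bar u\}$. Indeed, Lemma \ref{theultrafilter}(2) then gives $i$ with $t\cat i\in T$ such that $x$ hits $R^{t,\bar u}_i$. Thus $x$ hits $\{\bar n\}$ for some $\bar n\in H_{t\cat i}$, and a condition with stem $t\cat i$ forcing $\bar n\in\dot H$ is compatible with $T$.

For $L\subsetneq J$ let $\dot H^L$ name the set
\[
\{\bar u\in\w^L:(t,\bar u)\text{ is fertile for some }t\text{ with }s\subseteq t\subseteq\ell\}.
\]
This set belongs to $V[\bC^\xi][\ell]\subseteq V[\bB_{\gamma+1}^\xi]$.

\begin{clm*}
$T$ forces that for every witness $\bar\alpha\geq\delta$ for $\dot H$ and every $m$ there is $L\subsetneq J$ with $\dot H^L\cap[\bar\alpha\rest L,m]\neq\emptyset$.
\end{clm*}

\begin{proof}
Fix $\bar\alpha\geq\delta$ and $m$. Let $T'\leq T$, with stem $s'$, force that $\bar\alpha$ is a witness for $\dot H$. If $\bar\alpha$ is a witness for $H_{s'}$, then by \eqref{star} it is a $\V$-witness for $\langle R^{s',\emptyset}_i\rangle$. In that case $(s',\emptyset)$ is fertile, and $T'$ forces $\emptyset\in\dot H^\emptyset$.

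Otherwise, after increasing $m$, we have that $s'$ is outside
\[
E=\{t:H_t\cap[\bar\alpha,m]\neq\emptyset\}.
\]
There is $t\in T'\setminus E$ extending $s'$ such that $t\cat i\in E$ for $\V$-many $i$. If not, we could prune $T'$ to a condition with stem $s'$ in which no node extending $s'$ lies in $E$. But some extension of that condition forces a particular member of $[\bar\alpha,m]$ into $\dot H$, and its stem lies in $E$.

For $\V$-many $i$ choose $\bar n(i)\in H_{t\cat i}\cap[\bar\alpha,m]$. Let $L$ be the set of $j\in J$ for which $i\mapsto n_j(i)$ is constant on a set in $\V$, and let $\bar u\in[\bar\alpha\rest L,m]$ list the constant values. Since $t\notin E$, \eqref{star} shows that $L\neq J$. The other coordinates tend to infinity along $\V$, so $\bar\alpha\rest(J\setminus L)$ is a $\V$-witness for $\langle R_i^{t,\bar u}\rangle$. Thus $(t,\bar u)$ is fertile, and the restriction of $T'$ to $t$ forces $\bar u\in\dot H^L$.
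\end{proof}

Pass to an extension by a generic filter containing $T$. There are finitely many $L$. By the claim, each witness $\bar\alpha\geq\delta$ for $H$ therefore restricts to a witness for some $H^L$. Since $H$ is large, it follows that some $H^L$ is large. By the induction hypothesis $x$ hits it. This gives a fertile pair $(t,\bar u)$ such that $s\subseteq t\subseteq\ell$ and $x$ hits $\{\bar u\}$. As $\ell$ is a branch of $T$, we have $t\in T$, as desired.
\end{proof}

\subsection*{The final model}

\begin{proof}[Proof of Theorem \ref{main}]
We force with $\bB=\bB_\mu$. It is ccc of size $\lambda=\lambda^{\aleph_0}$ and includes $\bB_0$, so $\mathfrak c=\lambda$. By the ccc, $\bB=\bigcup_{\gamma<\mu}\bB_\gamma$. By (f), the reals $\ell_\gamma$ form a scale and their ranges generate an ultrafilter. Since $\mathfrak b\leq\mathfrak u$, we get $\mathfrak b=\mathfrak d=\mathfrak u=\mu$. By Theorem \ref{principles} and Proposition \ref{indep}, it remains to verify $\mathsf H(\lambda)$ and $\mathsf S(\lambda)$.

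Consider an $\w_1$-sequence of subsets of $\w$ and a family $\Z$ of fewer than $\lambda$ subsets of $\w$ in $V[\bB]$. Recall that $\mu$ and $\lambda$ are regular and greater than $\aleph_1$. By (c) and the ccc, there are $\gamma<\mu$ and $\xi\in\Lambda_\gamma$ such that the sequence belongs to $V[\bB_\gamma^\xi]$ and $\Z\subseteq V[\bB^\xi]$.

For $\mathsf H(\lambda)$, let the sequence enumerate $\mathcal B$; we may assume $\w\in\Z$. For each of the $\lambda$ many $r\in2^\w\cap V[\bB_0]$ put
\[
X_r=\{n:x_\xi(n)=r\rest n\}.
\]
These sets have pairwise finite intersections. The sequence and the function $n\mapsto r\rest n$ form a frame with one coordinate in $V[\bB_\gamma^\xi]$. For $Z\in\Z$ and $m<\w$, the set $Z\setminus m$ is large for this frame. By (e), $X_r$ meets it. So the sets $X_r$ are infinite and witness $\mathsf H(\lambda)$.

For $\mathsf S(\lambda)$, let the sequence enumerate $\W$, which we may assume to be a Boolean algebra. Let $X$ be the set of $n$ such that the first bit of $x_\xi(n+1)$ is $1$. Work in $M=V[\bB^\xi]$, and let $\mathbb Q$ be the quotient forcing leading to $V[\bB]$. It is ccc in $M$, and narrowness is absolute between $M$ and its $\mathbb Q$-extensions. The group $\Delta_\xi$ fixes $\bB^\xi$ pointwise, so it acts on $\mathbb Q$. As $\W\subseteq V[\bB_\gamma^\xi]$, for each $W\in\W$ we obtain an automorphism $\pi_W$ of $\mathbb Q$ with $\pi_W\dot X=\dot X\triangle W$.

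We first observe:
\begin{equation}\label{narrow}
\text{if }Y\in M\text{ and some }q\text{ forces }Y\cap\dot X=\emptyset,\text{ then }Y\text{ is narrow.}
\end{equation}
Indeed, $\pi_Wq$ forces $Y\cap\dot X=Y\cap W$, so distinct traces yield incompatible conditions.

Now let $Z\in M$ be wide, and suppose that $q$ forces $Z\cap\dot X$ to be narrow. By the ccc there is a countable $\W_0\subseteq\W$ such that $q$ forces every trace of $\W$ on $Z\cap\dot X$ to be the trace of a member of $\W_0$. Take $\aleph_1$ members of $\W$ with distinct traces on $Z$. For each of them, some condition below $q$ forces it to agree on $Z\cap\dot X$ with a particular member of $\W_0$. The same member serves for uncountably many. Taking symmetric differences with it, we obtain $W_\alpha\in\W$ and $q_\alpha\leq q$, for $\alpha<\w_1$, such that the sets $Z\cap W_\alpha$ are distinct and
\[
q_\alpha\Vdash Z\cap W_\alpha\cap\dot X=\emptyset .
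\]
By \eqref{narrow}, each $Z\cap W_\alpha$ is narrow. The condition $\pi_{W_\alpha}q_\alpha$ forces that $Z\cap W_\alpha\subseteq\dot X$ and that $Z\cap(\dot X\triangle W_\alpha)$ is narrow. Hence it forces that
\[
Z\cap\dot X\subseteq\bigl(Z\cap(\dot X\triangle W_\alpha)\bigr)\cup(Z\cap W_\alpha)
\]
is narrow. By the ccc, some condition forces uncountably many of the $\pi_{W_\alpha}q_\alpha$ into the generic filter. In the resulting extension $Z\cap X$ is narrow, and yet uncountably many of the sets $Z\cap W_\alpha$ are traces on it. This contradiction shows that $Z\cap\dot X$ is forced to be wide. Applying $\pi_\w$, so is $Z\setminus\dot X$. Thus $X$ witnesses $\mathsf S(\lambda)$.
\end{proof}

\section{Conclusion and Open Questions}

Corollary \ref{aleph1crl} and Theorem \ref{main} determine which pairs of regular cardinals can be the values of $\mathfrak d=\mathfrak u$ and $\smm$. They do not cover the case where only one of $\mathfrak d$ and $\mathfrak u$ is $\aleph_1$.

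\begin{question}
Does $\mathfrak u=\aleph_1$ imply $\smm=\mathfrak d$? Does $\mathfrak d=\aleph_1$ imply $\smm=\mathfrak u$?
\end{question}

We have not computed $\mathfrak a$ in the model of Theorem \ref{main}, and the consistency of $\smm<\mathfrak a$ \cite[Question 7.3]{BCFS} is not settled here. Note that by \cite{PG} any model of this inequality has $\mathfrak d\geq\aleph_2$.

\begin{question}
Can the construction of Section \ref{sec:model} be arranged so that $\mathfrak a=\lambda$?
\end{question}

Our use of the regularity of $\lambda$ also leaves open whether $\smm$ can have countable cofinality \cite[Question 7.6]{BCFS}. By Theorem \ref{char}, this is now a question about discrete sets of ultrafilters.

\begin{question}
Can $\aleph_\w$ be the least size of an infinite discrete set $D$ of ultrafilters with $\chi(\bigcap D)\leq|D|$?
\end{question}

\end{document}
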